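\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\set}{\operatorname{set}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\bdry}{\partial}
\newcommand{\GHto}{\stackrel{\mathrm{GH}}{\longrightarrow}}
\newcommand{\Fto}{\stackrel{\mathcal{F}}{\longrightarrow}}

\begin{document}

\title[Limits of Manifolds with Boundary]{Limits of Manifolds with Boundary via Jacobians of Distance Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

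\begin{abstract}
We give a short proof of Perales' theorem that the Gromov-Hausdorff (GH) and Sormani-Wenger intrinsic flat (SWIF) limits of noncollapsing oriented manifolds with boundary and nonnegative Ricci curvature agree away from the limit of the boundaries. The proof uses none of the structure theory of Ricci limit spaces, and no contractibility, filling volume or degree estimate. Bishop's inequality provides $n$ squared distance functions whose Jacobian is large on average. Bochner's formula shows that this Jacobian does not oscillate rapidly. Together they give an explicit test form which detects the limit current in every small interior ball.
\end{abstract}

\maketitle

\section{Introduction}

The SWIF limit of a sequence of oriented Riemannian manifolds can be smaller than its GH limit, because regions may collapse and oppositely oriented sheets may cancel \cite{SW2}. Sormani-Wenger showed that nothing is lost for noncollapsing closed manifolds with nonnegative Ricci curvature \cite{SW1}. Perales extended this to manifolds with boundary \cite{Per}. Here we give a more elementary proof of her theorem.

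All manifolds below are smooth, connected and $n$-dimensional. For a compact Riemannian manifold $M$ with boundary and distance $d$, put
\[
M^\delta=\{x\in M: d(x,\bdry M)>\delta\},
\]
and let $d_{M^\delta}$ be the length metric of this inner region. Given a sequence $M_j$, we write $d_j$ for the distance of $M_j$ and $T_j$ for the current of integration over $M_j$. The first statement produces the GH limit.

\begin{thm}[Perales]\label{thm-GH}
Let $n\in\N$, let $\delta,D_i,V,\theta>0$, and let $\delta_i>0$ decrease to $0$. Suppose that the compact oriented Riemannian manifolds with boundary $M_j$ satisfy, for all $i$ and $j$,
\begin{gather}
\ric(M_j)\ge0,\qquad \vol(M_j)\le V,\label{h-ric}\\
\vol(B(q_j,\delta))\ge\theta\delta^n\quad\text{for some }q_j\in M_j^\delta,\label{h-ball}\\
\diam\big(M_j^{\delta_i},d_{M_j^{\delta_i}}\big)\le D_i.\label{h-diam}
\end{gather}
Suppose also that, for some compact metric space $X_\bdry$,
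\begin{equation}\label{h-bdry}
(\bdry M_j,d_j)\GHto X_\bdry.
\end{equation}
Then some subsequence of $(M_j,d_j)$ has a compact GH limit.
\end{thm}

The main theorem compares this limit with the SWIF limit.

\begin{thm}[Perales]\label{thm-main}
Assume (\ref{h-ric})--(\ref{h-bdry}) and $\vol(\bdry M_j)\le A$ for all $j$. Then, along a subsequence,
\[
(M_j,d_j)\GHto(X,d)\quad\text{and}\quad (M_j,d_j,T_j)\Fto(Y,d,T),
\]
where $X_\bdry\subset X$, the integral current space $(Y,d,T)$ is nonzero, and
\begin{equation}\label{eq-main}
X\setminus X_\bdry\subset Y\subset X.
\end{equation}
If $X_\bdry\subset Y$, then $X=Y$, so $X$ is countably $\mathcal H^n$ rectifiable. If $X_\bdry\subset\bar Y$, then $X=\bar Y$, so $X$ is the closure of a countably $\mathcal H^n$ rectifiable set.
\end{thm}

In \cite[Theorem 1.2]{Per} the last two cases share one sentence, which is followed by the assertion of rectifiability. We have separated them because in the second case $X$ itself need not be rectifiable; see Example~\ref{ex-tree}. Our wording agrees with the way the second case is applied in \cite[Theorem 1.3]{Per}, which we also recover. Here $i_\bdry(M)\ge\iota$ means that $d(\gamma(t),\bdry M)=t$ for every inward unit normal geodesic $\gamma$ and every $0\le t<\iota$.

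\begin{thm}[Perales]\label{thm-inj}
Assume (\ref{h-ric}), (\ref{h-ball}) and
\[
\vol(\bdry M_j)\le A,\qquad \diam\big(M_j^\delta,d_{M_j^\delta}\big)\le D,\qquad i_\bdry(M_j)\ge\iota>\delta.
\]
Then a subsequence satisfies the hypotheses of Theorem~\ref{thm-main}, and $X=\bar Y$.
\end{thm}

The difficulty lies in the first inclusion of (\ref{eq-main}). The proof in \cite{Per}, following \cite{SW1}, starts from Cheeger-Colding's theorem that almost every point of the limit is regular \cite{ChCo}. At a regular point it applies Colding's volume convergence \cite{Col2}, Perelman's contractibility theorem \cite{Perel}, and a filling volume estimate. A separate argument treats the singular points.

For closed manifolds, Matveev-Portegies \cite{MP} replaced contractibility and filling volumes by the degree of a chart made of distance functions. Their argument is local, and it is the simplest earlier one we know. It still relies on regular points and on Colding's volume estimate. The approach of Honda \cite{Hon} and the recent extension to RCD and Kato spaces by Mondino-Perales \cite{MoPe} also rest on the structure theory of the limit. These three papers identify the mass measure of the limit current with $\mathcal H^n$. That is not part of Theorem~\ref{thm-main}, and we do not prove it.

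We never need to know that a ball is close to a Euclidean ball. All the steps just listed are replaced by one estimate on a single smooth manifold. Throughout we write
\[
u_p=\tfrac12\,d(p,\cdot)^2.
\]

\begin{thm}\label{thm-key}
For $n\in\N$ and $v>0$ there are $s\in(0,1)$ and $c>0$ with the following property. Let $M$ be a compact oriented Riemannian $n$-manifold with boundary and $o\in M$, with
\[
\ric(M)\ge0,\qquad d(o,\bdry M)>6,\qquad \vol(B(o,1))\ge v.
\]
Then there are $x,p_1,\dots,p_n\in B(o,1)$ such that
\[
\Big|\int_M\big(s-d(x,\cdot)\big)_+\,du_{p_1}\wedge\dots\wedge du_{p_n}\Big|\ge c.
\]
\end{thm}

Several ideas in the proof come from earlier work. Colding \cite{Col1,Col2} approximated distance functions by functions whose Hessians are controlled by Bochner's formula, and integrated such bounds over the geodesic flow. Honda \cite{Hon} combined Hessian bounds for a Jacobian with a Poincar\'e inequality to study orientations. The truncation in Lemma~\ref{lem-smooth} is a device of Boccardo-Murat \cite{BM}. The volume count in Lemma~\ref{lem-size} is akin to the one in Cheeger's injectivity radius estimate \cite{Che}. What appears to be new is that, after averaging over the points $p_k$, crude forms of these estimates suffice in every noncollapsed ball. The elementary chain, covering and collar arguments of Section~\ref{sec-limits} are those of Perales-Sormani \cite{PS} and Perales \cite{Per}, and we prove them again.

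Sections~\ref{sec-GH} and~\ref{sec-IF} review the standard facts we use. Section~\ref{sec-jac} proves Theorem~\ref{thm-key}. Section~\ref{sec-limits} deduces Theorems~\ref{thm-GH}--\ref{thm-inj} and ends with the example.

\section{A Review of Comparison Geometry and GH Limits}\label{sec-GH}

This section collects the textbook geometry that we need; see \cite{Cha,SY,Gro}.

\subsection{Nonnegative Ricci Curvature}

Let $M$ be compact with $\ric(M)\ge0$, and let $0<R<d(x,\bdry M)$. For almost every $y\in B(x,R)$ there is a unique shortest vector $\log_xy\in T_xM$ with $\exp_x(\log_xy)=y$, and $\nabla u_y(x)=-\log_xy$. The following three facts concern only geodesics from $x$ of length at most $R$, so the boundary does not affect them.

\emph{Bishop's inequality.} Before the cut locus, the Jacobian of $\exp_x$ is at most $1$. Thus, for Borel functions $F\ge0$ on $T_xM$,
\begin{equation}\label{eq-bishop}
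\int_{B(x,R)}F(\log_xy)\,dy\le\int_{|\xi|<R}F(\xi)\,d\xi.
\end{equation}
In particular $\vol(B(x,R))\le\omega_nR^n$, where $\omega_n$ is the volume of the Euclidean unit ball.

\emph{Bishop-Gromov.} The ratio $\vol(B(x,r))/r^n$ is nonincreasing for $r\in(0,R]$.

\emph{Laplacian comparison.} We have $\Delta u_x\le n$ weakly:
\begin{equation}\label{eq-lap}
-\int\langle\nabla u_x,\nabla\psi\rangle\le n\int\psi\qquad\text{for }0\le\psi\in H^1_0(B(x,R)).
\end{equation}

We also use Liouville's theorem, that the geodesic flow preserves the measure $d\xi\,dx$ on $TM$, and Bochner's formula
\[
\operatorname{div}\big(\nabla_{\nabla w}\nabla w-\Delta w\,\nabla w\big)=|\nabla^2w|^2+\ric(\nabla w,\nabla w)-(\Delta w)^2.
\]
Let $\varphi$ be Lipschitz with compact support in the interior of $M$. Multiplying by $\varphi^2$, integrating by parts and applying Young's inequality gives
\begin{equation}\label{eq-bochner}
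\int\varphi^2|\nabla^2w|^2\le4\int\varphi^2(\Delta w)^2+6\int|\nabla\varphi|^2|\nabla w|^2.
\end{equation}
By approximation, this holds whenever $w$ is $C^2$ near the support of $\varphi$.

\subsection{Gromov's Compactness Theorem}

Call a sequence of compact metric spaces \emph{uniformly totally bounded} if, for each $\varepsilon>0$, they can be covered by a uniformly bounded number of $\varepsilon$-balls.

\begin{thm}[Gromov \cite{Gro}]\label{thm-gromov}
A uniformly totally bounded sequence of compact metric spaces with bounded diameters has a subsequence with a compact GH limit. Conversely, a sequence of compact metric spaces with a compact GH limit is uniformly totally bounded.
\end{thm}

\section{A Review of Currents and SWIF Limits}\label{sec-IF}

We use the currents of Ambrosio-Kirchheim \cite{AK}. An $m$-current $S$ on a complete metric space $Z$ acts on tuples $(f,\pi)=(f,\pi_1,\dots,\pi_m)$ of Lipschitz functions with $f$ bounded. Its mass measure $\|S\|$, of total mass $\mass(S)$, satisfies
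\begin{equation}\label{eq-mass}
|S(f,\pi)|\le\prod_{k=1}^m\Lip(\pi_k)\int_Z|f|\,d\|S\|.
\end{equation}
The boundary of an $(m+1)$-current $W$ is given by $\bdry W(f,\pi)=W(1,f,\pi)$. For our manifolds, $T_j(f,\pi)=\int_{M_j}f\,d\pi_1\wedge\dots\wedge d\pi_n$. If $T$ is an integral $n$-current, then
\[
\set(T)=\Big\{z\in Z:\ \liminf_{r\to0}r^{-n}\|T\|(B(z,r))>0\Big\}
\]
is countably $\mathcal H^n$ rectifiable \cite[Theorem 4.6]{AK}, and $(\set(T),d,T)$ is an integral current space in the sense of \cite{SW2}.

Like the earlier proofs, ours takes the existence of a limit current from the following general theorem. It is obtained in \cite{SW2} by combining Gromov's embedding theorem, the compactness and closure theorems of \cite{AK}, and \cite[Theorem 1.4]{Wen}. It involves no curvature and allows $T=0$.

\begin{thm}[Sormani-Wenger]\label{thm-SW}
Let $M_j$ be compact oriented Riemannian manifolds with a compact GH limit $X$ and with $\vol(M_j)+\vol(\bdry M_j)$ bounded. After passing to a subsequence, there are distance preserving embeddings of the $M_j$ and $X$ into one complete metric space $Z$, in which $M_j\to X$ in the Hausdorff sense and
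\begin{equation}\label{eq-flat}
T_j=T+U_j+\bdry W_j,\qquad \mass(U_j)+\mass(W_j)\to0.
\end{equation}
Here $T,U_j,W_j$ are integral currents in $Z$ and $Y=\set(T)\subset X$. In particular $(M_j,d_j,T_j)\Fto(Y,d,T)$.
\end{thm}

\section{Jacobians of Distance Functions}\label{sec-jac}

Our aim in this section is Theorem~\ref{thm-key}. Fix $M$ and $o$ as in its statement and write $B_k=B(o,k)$. The letter $C$ stands for constants depending only on $n$. Note that $\vol(B_4)\le C$, and that $|\nabla u_p|\le k+1$ almost everywhere on $B_k$ when $p\in B_1$.

For $P=(p_1,\dots,p_n)\in(B_1)^n$ define, almost everywhere,
\[
J_P=\det(\nabla u_{p_1},\dots,\nabla u_{p_n}),\qquad\text{so that}\qquad du_{p_1}\wedge\dots\wedge du_{p_n}=J_P\,d\mathrm{vol}.
\]
We show that some $J_P$ is large in $L^1$, and that every $J_P$ has small mean oscillation at small scales.

\subsection{Size of the Jacobian}

\begin{lem}\label{lem-size}
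There are $a=a(n,v)>0$ and $P\in(B_1)^n$ with $\int_{B_1}|J_P|\ge a$.
\end{lem}

\begin{proof}
Put $\eta=4^{-n}v$. Fix $x\in B_1$ and a proper linear subspace $L\subset T_xM$. The set $\{\xi:|\xi|<2,\ \dist(\xi,L)<\eta\}$ fits in a box of volume $2\eta\cdot4^{n-1}=v/2$. Since $B_1\subset B(x,2)$, inequality (\ref{eq-bishop}) shows that the points $p\in B_1$ with $\dist(\log_xp,L)<\eta$ occupy volume at most $v/2$. Hence
\[
\int_{B_1}\dist(\log_xp,L)\,dp\ge\eta v/2.
\]
Now use $|\det(\xi_1,\dots,\xi_n)|=\prod_k\dist\big(\xi_k,\operatorname{span}(\xi_1,\dots,\xi_{k-1})\big)$ with $\xi_k=\log_xp_k$. Integrating in $p_n$, then in $p_{n-1}$, and so on, we get
\[
\int_{(B_1)^n}|J_P(x)|\,dP\ge(\eta v/2)^n.
\]
Integrate over $x\in B_1$ and apply Fubini's theorem. As $v\le\vol(B_1)\le\omega_n$, the lemma holds with $a=v\,(\eta v/(2\omega_n))^n$.
\end{proof}

\subsection{Oscillation of the Jacobian}

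We first smooth each function $u_p$.

\begin{lem}\label{lem-smooth}
For $p\in B_1$ and $t\in(0,1)$ there is $w\in C^2(B_3)$ with
\[
\int_{B_2}|\nabla^2w|\le Ct^{-3}\qquad\text{and}\qquad\int_{B_2}|\nabla u_p-\nabla w|\le Ct.
\]
\end{lem}

\begin{proof}
Write $u=u_p$. Let $h\in H^1_0(B_3)$ minimize the coercive quadratic functional $\int_{B_3}\big(|\nabla(u-h)|^2+t^{-6}h^2\big)$, and put $w=u-h$. Comparison with the zero function gives
\begin{equation}\label{eq-energy}
\int_{B_3}|\nabla w|^2\le C,\qquad\int_{B_3}h^2\le Ct^6.
\end{equation}
The Euler-Lagrange equation is $-\Delta w=t^{-6}h=t^{-6}(u-w)$. Since $u$ is Lipschitz, interior elliptic regularity \cite{GT} gives $w\in C^2(B_3)$. By (\ref{eq-energy}), $\int_{B_3}(\Delta w)^2\le Ct^{-6}$. Apply (\ref{eq-bochner}) with a $2$-Lipschitz $\varphi$ which equals $1$ on $B_2$ and has compact support in $B_3$. We obtain $\int_{B_2}|\nabla^2w|^2\le Ct^{-6}$, and the first estimate follows by Cauchy-Schwarz.

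For the second, let $\zeta=\max(-t^2,\min(h,t^2))\in H^1_0(B_3)$, extended by zero. Let $\chi=\min\big(1,(4-d(o,\cdot))_+\big)$. The function $\psi=t^2\chi-\zeta$ satisfies $0\le\psi\le2t^2$, vanishes outside $B_4$, and has compact support in $B(p,5)$. So (\ref{eq-lap}) gives
\[
\int\langle\nabla u,\nabla\zeta\rangle\le t^2\int\langle\nabla u,\nabla\chi\rangle+n\int\psi\le Ct^2.
\]
On the other hand $\int\langle\nabla w,\nabla\zeta\rangle=t^{-6}\int h\zeta\ge0$. Subtracting,
\[
\int_{\{|h|<t^2\}}|\nabla h|^2=\int\langle\nabla h,\nabla\zeta\rangle\le Ct^2.
\]
By (\ref{eq-energy}) we also have $\vol(\{|h|\ge t^2\})\le Ct^2$ and $\int_{B_3}|\nabla h|^2\le C$. Cauchy-Schwarz on each of the sets $\{|h|<t^2\}$ and $\{|h|\ge t^2\}$ now yields $\int_{B_3}|\nabla h|\le Ct$.
\end{proof}

\begin{lem}\label{lem-osc}
For $P\in(B_1)^n$ and $s\in(0,1)$,
\[
\int_{B_1}\int_{B(x,s)}|J_P(x)-J_P(y)|\,dy\,dx\le Cs^{n+1/4}.
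\]
\end{lem}

\begin{proof}
Put $t=s^{1/4}$ and let $w_k$ be given by Lemma~\ref{lem-smooth} for $p_k$. Fix $\beta\in C_c^\infty(\R)$ equal to $1$ on $[0,9n]$. For tangent vectors $\xi_k$ at a common point set
\[
G(\xi_1,\dots,\xi_n)=\beta\big(|\xi_1|^2+\dots+|\xi_n|^2\big)\det(\xi_1,\dots,\xi_n).
\]
Then $J_P=G(\nabla u_{p_1},\dots,\nabla u_{p_n})$ on $B_2$. Let $K=G(\nabla w_1,\dots,\nabla w_n)\in C^1(B_3)$. In every positively oriented orthonormal frame, $G$ is the same compactly supported smooth function on $\R^{n\times n}$. Parallel transport preserves such frames; this is where the orientation is used. Therefore, on $B_2$,
\[
|J_P-K|\le C\sum_k|\nabla u_{p_k}-\nabla w_k|,\qquad|\nabla K|\le C\sum_k|\nabla^2w_k|.
\]
Thus $\int_{B_2}|J_P-K|\le Ct$ and $\int_{B_2}|\nabla K|\le Ct^{-3}$.

Integrating along minimizing geodesics and using (\ref{eq-bishop}),
\begin{align*}
\int_{B_1}\int_{B(x,s)}|K(x)-K(y)|\,dy\,dx
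&\le s\int_0^1\int_{B_1}\int_{|\xi|<s}|\nabla K|(\exp_x\tau\xi)\,d\xi\,dx\,d\tau\\
&\le\omega_ns^{n+1}\int_{B_2}|\nabla K|.
\end{align*}
The last step is Liouville's theorem: the time $\tau$ geodesic flow maps the vectors of length less than $s$ over $B_1$ injectively into those over $B_2$.

Balls of radius $s$ centered in $B_2$ have volume at most $\omega_ns^n$. So replacing $K$ by $J_P$ on the left costs at most $2\omega_ns^n\int_{B_2}|J_P-K|$. The total is at most $Cs^n(st^{-3}+t)=2Cs^{n+1/4}$.
\end{proof}

\subsection{A Test Form: Theorem~\ref{thm-key}}

\begin{proof}[Proof of Theorem~\ref{thm-key}]
Take $P$ from Lemma~\ref{lem-size}. For $x\in B_1$ and $s\in(0,1)$ let
\[
I(x)=\int_M\big(s-d(x,y)\big)_+J_P(y)\,dy.
\]
Since $B_1\subset B(x,2)$, Bishop-Gromov gives
\[
\int_M\big(s-d(x,y)\big)_+dy\ge\frac s2\vol\big(B(x,s/2)\big)\ge\frac s2\Big(\frac s4\Big)^nv=b\,s^{n+1},
\]
where $b=2^{-2n-1}v$. Hence, for almost every $x\in B_1$,
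\[
|I(x)|\ge b\,s^{n+1}|J_P(x)|-s\int_{B(x,s)}|J_P(x)-J_P(y)|\,dy.
\]
By Lemmas~\ref{lem-size} and~\ref{lem-osc},
\[
\int_{B_1}|I|\ge s^{n+1}\big(ab-Cs^{1/4}\big).
\]
Choose $s=s(n,v)$ so that $Cs^{1/4}\le ab/2$. Then $|I(x)|\ge c:=ab\,s^{n+1}/(2\omega_n)$ for some $x\in B_1$.
\end{proof}

\section{Limits of Riemannian Manifolds with Boundary}\label{sec-limits}

We now return to the sequence $M_j$. After discarding finitely many $i$, we may assume that $\delta_i\le\delta$ for all $i$.

\subsection{Existence of the GH Limit: Theorem~\ref{thm-GH}}

\begin{lem}[cf.\ \cite{PS}]\label{lem-chain}
Assume (\ref{h-ric})--(\ref{h-diam}). For each $i$ there are $v_i>0$ and $N_i$, independent of $j$, such that
\[
\vol(B(x,r))\ge v_ir^n\qquad\text{for }x\in M_j^{\delta_i}\text{ and }0<r\le\delta_i/2,
\]
and such that $M_j^{\delta_i}$ is covered by at most $N_i$ balls of radius $\delta_i$.
\end{lem}

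\begin{proof}
Put $\ell=\delta_i/2$ and $m=\lceil(D_i+1)/\ell\rceil$. By (\ref{h-diam}) there are points $q_j=x_0,x_1,\dots,x_m=x$ in $M_j^{\delta_i}$ with $d_j(x_k,x_{k+1})\le\ell$. Bishop-Gromov gives $\vol(B(x_0,\ell))\ge\theta\ell^n$ and
\[
\vol(B(x_{k+1},\ell))\ge2^{-n}\vol(B(x_{k+1},2\ell))\ge2^{-n}\vol(B(x_k,\ell)).
\]
So the volume bound holds with $v_i=2^{-nm}\theta$ for $r=\ell$, and by Bishop-Gromov for $r\le\ell$.

The balls of radius $\ell$ about the points of a maximal $\delta_i$-separated subset of $M_j^{\delta_i}$ are disjoint. Such a subset thus has at most $N_i=V/(v_i\ell^n)$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-GH}]
By (\ref{h-bdry}), $\bdry M_j$ is covered by at most $N_i'$ balls of radius $\delta_i$, with $N_i'$ independent of $j$. The concentric balls of radius $2\delta_i$ cover $M_j\setminus M_j^{\delta_i}$. By Lemma~\ref{lem-chain}, at most $N_i+N_i'$ balls of radius $2\delta_i$ are needed to cover $M_j$. Since $M_j$ is connected, its diameter is at most $4\delta_1(N_1+N_1')$. Now apply Theorem~\ref{thm-gromov}.
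\end{proof}

\subsection{GH=SWIF: Theorem~\ref{thm-main}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Theorems~\ref{thm-GH} and~\ref{thm-SW} give a subsequence, a common space $(Z,d)$, and limits $X$ and $Y=\set(T)\subset X$. The set $X\cup\bigcup_jM_j$ is compact. So along a further subsequence $\bdry M_j$ converges in the Hausdorff sense to a compact subset of $X$. By (\ref{h-bdry}) this subset is isometric to $X_\bdry$, and we identify the two.

Let $z\in X\setminus X_\bdry$ and choose $z_j\in M_j$ with $z_j\to z$. Fix $i$ with $\delta_i<d(z,X_\bdry)$. Then $z_j\in M_j^{\delta_i}$ for large $j$. Let $s$ and $c$ be the constants of Theorem~\ref{thm-key} for $v=v_i$.

Fix $0<r<\delta_i/6$. By Lemma~\ref{lem-chain}, Theorem~\ref{thm-key} applies for large $j$ to $(M_j,d_j/r)$ with $o=z_j$. It gives points $x,p_1,\dots,p_n\in M_j\cap B(z_j,r)$, which depend on $j$ and $r$. Define on $Z$
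\[
f=\Big(s-\frac{d(x,\cdot)}r\Big)_+,\qquad\pi_k=\frac12\min\Big(\frac{d(p_k,\cdot)}r,\,3\Big)^2.
\]
Where $f\ne0$ we have $d(p_k,\cdot)<3r$. So the conclusion of Theorem~\ref{thm-key} reads $|T_j(f,\pi)|\ge c$. Moreover $0\le f\le1$, $\Lip(f)\le1/r$ and $\Lip(\pi_k)\le3/r$, and $f$ vanishes outside $B(z,3r)$ for large $j$. By (\ref{eq-flat}) and (\ref{eq-mass}),
\[
c\le|T_j(f,\pi)|\le\Big(\frac3r\Big)^n\Big(\|T\|(B(z,3r))+\mass(U_j)+\frac1r\,\mass(W_j)\Big).
\]
Letting $j\to\infty$, we obtain
\[
\|T\|(B(z,3r))\ge c\,(r/3)^n\qquad\text{for all }0<r<\delta_i/6.
\]
Hence $z\in\set(T)=Y$, which proves (\ref{eq-main}).

Any accumulation point of the $q_j$ lies in $X$, at distance at least $\delta$ from $X_\bdry$. So $Y$ is nonempty and $T\ne0$. Finally, (\ref{eq-main}) says that $X=Y\cup X_\bdry$. Since $X$ is compact and $Y$ is countably $\mathcal H^n$ rectifiable, the last two assertions follow.
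\end{proof}

\subsection{Dense Inner Regions: Theorem~\ref{thm-inj} and an Example}

\begin{proof}[Proof of Theorem~\ref{thm-inj}]
Put $\delta_i=\delta/i$. A point outside $M_j^\delta$ lies on the normal geodesic from a nearest boundary point. If we follow this geodesic inward, the distance to the boundary grows at unit speed, and we enter $M_j^\delta$ within length $\iota$. Hence (\ref{h-diam}) holds with $D_i=D+2\iota$, and $M_j^{\delta_i}$ is $2\delta_i$-dense in $M_j$.

By this density and Lemma~\ref{lem-chain}, the $M_j$ are uniformly totally bounded. Being connected, they have bounded diameters. Both properties pass to $(\bdry M_j,d_j)$, so a subsequence satisfies (\ref{h-bdry}) and Theorem~\ref{thm-main} applies. In the limit, each point of $X$ is within $2\delta_i$ of a point at distance at least $\delta_i$ from $X_\bdry$. Thus $X\setminus X_\bdry$ is dense in $X$, and $X=\bar Y$.
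\end{proof}

The following example is not used in any proof. It only explains the wording of the last assertion of Theorem~\ref{thm-main}. Compare the limit with a higher dimensional completion in the appendix of \cite{SW2}.

\begin{ex}\label{ex-tree}
We construct smooth compact domains $M_0\subset M_1\subset\cdots\subset\R^3$, with their length metrics $d_j$, for which $X=\bar Y$ is not countably $\mathcal H^3$ rectifiable. Each $M_j$ has marked boundary points $e_\sigma$, indexed by the words $\sigma$ of length $j$ in $16$ letters. Let $\rho_j$ be the Euclidean distance to $\R^3\setminus M_j$. Once $M_j$ is built, choose $\delta_j\le2^{-j}$, smaller than its predecessors, with $3\delta_j<i_\bdry(M_k)$ for all $k\le j$.

Let $M_0$ be a ball with one marked point. To form $M_j$, attach $16$ smooth exterior arcs of length $2^{-j}$ near each marked point of $M_{j-1}$, all of them disjoint. Thicken the arcs to smooth fingers and mark the tips. Take the feet so close to the old marked points, and the fingers so thin, that:
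\begin{enumerate}
\item[(a)] volume and boundary area grow by at most $2^{-j}$, and $\rho_j\le\rho_{j-1}+2^{-j-1}\delta_{j-1}$;
\item[(b)] $M_{j-1}$ is $2^{1-j}$-dense in $(M_j,d_j)$;
\item[(c)] $d_j(e_{\sigma k},e_{\tau l})\ge d_{j-1}(e_\sigma,e_\tau)+2^{-j}$ for distinct words $\sigma k$ and $\tau l$.
\end{enumerate}
Then (\ref{h-ric}), (\ref{h-ball}) and the area bound hold.

To check (\ref{h-diam}), fix $i$. For $j\le i$ the set $M_j^{\delta_i}$ is the interior of a compact connected smooth domain, so it has finite intrinsic diameter. For $j>i$, (a) gives $\rho_i\le\rho_j\le\rho_i+\delta_i/2$. A point $x\in M_j^{\delta_i}\setminus M_i^{\delta_i}$ thus has $\delta_i/2<\rho_i(x)\le\delta_i$. Moving it inward by $\delta_i$ along a normal of $\bdry M_i$ gives a point $y$ with $\rho_i(y)>3\delta_i/2$. The function $\rho_j^2-|\cdot|^2$ is an infimum of affine functions, so for $0\le\lambda\le1$,
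\[
\rho_j\big((1-\lambda)x+\lambda y\big)^2\ge(1-\lambda)\rho_j(x)^2+\lambda\rho_j(y)^2-\lambda(1-\lambda)\delta_i^2>\delta_i^2.
\]
The segment from $x$ to $y$ therefore stays in $M_j^{\delta_i}$. So the intrinsic diameter of $M_j^{\delta_i}$ exceeds that of $M_i^{\delta_i}$ by at most $2\delta_i$.

By (b), $M_j^{\delta_i}\supset M_i^{\delta_i}$ is $(2^{1-i}+2\delta_i)$-dense in $M_j$ for $j\ge i$. As in the proof of Theorem~\ref{thm-inj}, a subsequence satisfies all the hypotheses of Theorem~\ref{thm-main}, and $X=\bar Y$.

By (c), marked points of $M_j$ whose words first differ in the $m$-th letter are at least $2^{-m}$ apart. To each infinite word assign the limit in $X$, along a fixed nonprincipal ultrafilter, of the marked points of its initial segments. The resulting subset of $X$ has a $1$-Lipschitz map onto the space of infinite words with the metric $2^{-m}$. That space has Hausdorff dimension $\log16/\log2=4$. Hence $X$ is not countably $\mathcal H^3$ rectifiable.
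\end{ex}

\end{document}
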